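\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\renewcommand\thesection{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tl}{\tilde\ell}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{\textbf{Sharp Neighborhood Sizes for Vecchia's Approximation Under Fixed-Domain Asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vecchia's approximation replaces a Gaussian likelihood by a product of conditional densities, each involving $k$ neighbors. We ask how fast $k$ must grow for the resulting estimator of the Mat\'ern microergodic parameter to have the same fixed-domain limit law as the maximum likelihood estimator. On the line we give a necessary and sufficient condition for every smoothness $\nu$. Depending on the fractional part of $\nu$, the threshold is $1$, $\log n$, a power of $n$, or $\sqrt n/\log^2n$. This proves a conditional theorem of Zhang, Tang and Banerjee without its assumption when $\nu$ is at distance at least $1/4$ from the integers, and disproves it otherwise. In two and three dimensions we give a sufficient condition for arbitrary orderings, and the exact threshold for the worst ordering when $\nu<1$. Under maximin ordering in the plane, $k$ of order $\log^2n$ suffices whenever $2\nu$ is an integer. No boundary conditioning is imposed.
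\end{abstract}

\section{Introduction}

Consider a centered stationary Gaussian field $y$ on $\R^d$, $d\le3$, observed at distinct locations $x_1,\dots,x_n$ in $\cD=[0,1]^d$. The locations may change with $n$. The covariance is Mat\'ern, with variance $\sigma^2$, decay $\phi$ and known smoothness $\nu>0$, so the spectral density is
\[
C_{\nu,d}\,\sigma^2\phi^{2\nu}(\phi^2+|\xi|^2)^{-s},\qquad s=\nu+d/2 .
\]
Evaluating the likelihood takes order $n^3$ operations. Vecchia \cite{V} proposed to use instead
\begin{equation}\label{vecchia}
\tilde p=\prod_{i=1}^n p\big(y(x_i)\mid y(S_i)\big),\qquad S_i\subset X_{i-1}:=\{x_1,\dots,x_{i-1}\}.
\end{equation}
Unless we say otherwise, $S_i$ consists of the $\min(k,i-1)$ points of $X_{i-1}$ nearest to $x_i$, where $1\le k=k_n\le n$. The cost is then of order $nk^3$. The choice of ordering and of conditioning sets is discussed in \cite{SCW,G}.

The fixed-domain theory of the exact likelihood is well developed. The parameter $\sigma^2\phi^{2\nu}$ is consistently estimable, while $\sigma^2$ and $\phi$ are not \cite{Z}. Its maximum likelihood estimator is asymptotically normal \cite{DZM,WL,KS}; see \cite{SW,Ca} for recent extensions.

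Less is known about \eqref{vecchia}. For a regular grid on the line, Theorem~2 of Zhang, Tang and Banerjee \cite{ZTB} asserts that the limit law is unchanged when $k=n^\epsilon$, for all $\epsilon\in(0,1)$ and $\nu>0$, under an assumption that they check numerically. They ask about $k=O(\log n)$, bounded $k$, the plane, and estimated $\phi$. For bounded $k$ on the line, Bachoc and Lagnoux \cite{BL} found a non-Gaussian limit when $\nu<1/4$. Kang, Sch\"afer, Guinness and Katzfuss \cite{KSGK}, building on \cite{SSO,SKO}, showed that $k$ of order $\log^dn$ suffices under maximin ordering. Their result needs the spectral density to be the reciprocal of a polynomial, which for the Mat\'ern model means that $s$ is an integer. It also needs the field to be conditioned to vanish outside $\cD$, and they conjecture that this is unnecessary. Szabo and Zhu \cite{SZ} study a different question, posterior contraction in regression, using conditioning sets that determine polynomials. A condition of that kind appears below.

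We treat the Mat\'ern field itself, for every $\nu$. Write $q=\lfloor\nu\rfloor$, $m=q+1$ and $\{\nu\}=\nu-q$, and let $\gamma\in[0,1/2]$ be the distance from $\nu$ to the nearest integer. Define $\Psi$ and $k_n^*$ by the following table, whose four cases are exhaustive.
\begin{center}
\begin{tabular}{llll}
\toprule
Case & & $\Psi(N)$ & $k_n^*$\\
\midrule
A & $\gamma=0$ & $N^2/\log^4(e+N)$ & $\sqrt n/\log^2n$\\
B & $0<4\gamma<d$ & $N^{2-4\gamma/d}$ & $n^{(d-4\gamma)/(2d-4\gamma)}$\\
C & $(d,\{\nu\})=(1,\frac34)$ or $(2,\frac12)$ & $N\log(e+N)$ & $\log n$\\
D & $d=1$ and $\frac14\le\{\nu\}<\frac34$ & $N$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
In each case $\Psi(n/k)=o(n)$ if $k/k_n^*\to\infty$, and $\Psi(n/k)\ge cn$ if $k=O(k_n^*)$.

Section~\ref{sec:gen} gives a necessary and sufficient criterion for the limit law to be preserved (Theorem~\ref{crit}). Section~\ref{sec:line} shows that $k_n^*$ is the exact threshold on the line (Theorem~\ref{line}). The estimates proved there hold for all $d\le3$, and Section~\ref{sec:space} applies them in the plane and in space (Theorems~\ref{space} and~\ref{maximin}). Section~\ref{sec:end} lists what remains open. Throughout, $c$ and $C$ are positive constants that do not depend on $n$ or $k$.

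\section{A Criterion for Infill Efficiency}\label{sec:gen}

\subsection{The estimator}

Let $P_0$ be the law of $y$ on $\cD$ under the true values $(\sigma_0^2,\phi_0)$. Fix a working value $\phi_1$, and let $P_1$ correspond to $(\sigma_1^2,\phi_1)$, where $\sigma_1^2\phi_1^{2\nu}=\sigma_0^2\phi_0^{2\nu}$. These two laws are equivalent \cite[Theorem~2]{Z}.

Under $P_1$, let $V_i\le\tilde V_i$ be the conditional variances of $y(x_i)$ given $y(X_{i-1})$ and given $y(S_i)$. Let $Z_i$ and $\tilde Z_i$ be the corresponding prediction errors, standardized to unit variance. Maximizing \eqref{vecchia} over $\sigma^2$ at $\phi=\phi_1$ gives $\hat\sigma_n^2=\sigma_1^2n^{-1}\sum_i\tilde Z_i^2$ \cite[Lemma~1]{ZTB}. We call this estimator \emph{efficient} if it has the limit law of the exact maximum likelihood estimator, that is, if under $P_0$
\begin{equation}\label{clt}
\sqrt n\,\big(\hat\sigma_n^2\phi_1^{2\nu}-\sigma_0^2\phi_0^{2\nu}\big)\xrightarrow{\ \mathcal L\ }N\big(0,2(\sigma_0^2\phi_0^{2\nu})^2\big).
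\end{equation}

\subsection{Efficiency and residual correlations}

Put $\Delta_n=\sum_{i\ne j}(E_1\tilde Z_i\tilde Z_j)^2$.

\begin{theorem}\label{crit}
For any locations, ordering and conditioning sets, \eqref{clt} holds if and only if $\Delta_n=o(n)$.
\end{theorem}

\begin{proof}
Under $P_0$ we have $Z\sim N(0,\Id+A_n)$. By the Feldman--H\'ajek theorem \cite[Chapter~III]{IR}, the matrices $A_n$ are compressions of one Hilbert--Schmidt operator $A$, and $\Id+A$ is boundedly invertible. Hence $\|A_n\|_F\le C$ and $c\,\Id\le\Id+A_n\le C\,\Id$. Moreover $|\tr A_n|$ is at most the sum of the $n$ largest singular values of $A$, which is $o(\sqrt n)$. So $Z^\top Z$ has mean $n+o(\sqrt n)$ and variance $2n+o(n)$, and $(Z^\top Z-n)/\sqrt n\to N(0,2)$ by Lyapunov's theorem.

Write $\tilde Z=\mathsf BZ$ and $D=\mathsf B^\top\mathsf B-\Id$. Then $\tr D=0$ and $\|D\|_F^2=\|\mathsf B\mathsf B^\top-\Id\|_F^2=\Delta_n$. The difference $W=\tilde Z^\top\tilde Z-Z^\top Z=Z^\top DZ$ satisfies
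\[
E_0W=\tr(DA_n)=O(\Delta_n^{1/2}),\qquad \mathrm{Var}_0W\asymp\Delta_n,
\]
\[
\mathrm{Cov}_0(W,Z^\top Z)=2\tr\big(D(2A_n+A_n^2)\big)=O(\Delta_n^{1/2}).
\]
Thus $\Delta_n=o(n)$ implies \eqref{clt}. Conversely, a tight sequence of quadratic polynomials in Gaussian variables is bounded in $L^4$, by hypercontractivity \cite{J} and the Paley--Zygmund inequality. So \eqref{clt} forces $\mathrm{Var}_0(\tilde Z^\top\tilde Z)=2n+o(n)$. This variance is at least $2n+o(n)+c\Delta_n-C\Delta_n^{1/2}$, and hence $\Delta_n=o(n)$.
\end{proof}

Our upper bounds on $\Delta_n$ are uniform for $\phi_1$ in compact sets. At the cost of one logarithm they therefore cover joint estimation of $\sigma^2$ and $\phi$.

\begin{corollary}\label{joint}
Let $\phi_0\in[a,b]\subset(0,\infty)$. If $\sup_{\phi_1\in[a,b]}\Delta_n=o(n/\log n)$, then \eqref{clt} remains true when $\phi_1$ is replaced by any estimator $\hat\phi$ with values in $[a,b]$.
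\end{corollary}

\begin{proof}
Let $Y$ be the data vector and $\Sigma_\phi$ its covariance matrix at decay $\phi$, with $\sigma^2\phi^{2\nu}$ held at its true value. As observed in \cite{KS}, $\Sigma_\phi$ decreases in $\phi$. So $Q(\phi)=Y^\top\Sigma_\phi^{-1}Y$ lies between $Q(a)$ and $Q(b)$, and $(Q(\hat\phi)-n)/\sqrt n\to N(0,2)$. Since $\pm(\Sigma_{\phi_0}-\Sigma_\phi)\le\Sigma_a-\Sigma_b$, the bounds on $A_n$ are uniform in $\phi$. Thus $E_0W(\phi)^2\le C\Delta_n(\phi)$.

The function $W(\phi)$ is a signed sum of at most $2n+1$ forms $Y_S^\top((\Sigma_\phi)_{SS})^{-1}Y_S$. For $\phi$ in a fixed complex neighborhood of $[a,b]$, the spectral density differs from its value at the nearest point of $[a,b]$ by at most half of that value. There each form is holomorphic and bounded by $CQ(\phi_0)$. By Bernstein's theorem, $W$ is within $CnQ(\phi_0)e^{-cJ}$ of a polynomial $P$ of degree $J$ on $[a,b]$. Expansion in Chebyshev polynomials shows that $\sup P^2$ is at most $2J+1$ times the mean of $P^2$ under the arcsine law. Taking $J\approx C\log n$ gives $E_0\sup_\phi W^2\le C\log n\,\sup_\phi\Delta_n+o(1)=o(n)$.
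\end{proof}

For a set $I$ of indices, let $D_I$ be the symmetric matrix with $Z^\top D_IZ=\sum_{i\in I}(\tilde Z_i^2-Z_i^2)$, and let $\cE_I=\sum_{i\in I}\log(\tilde V_i/V_i)$. For any partition of the indices, $\Delta_n^{1/2}\le\sum_I\|D_I\|_F$. Under $P_1$, the Kullback--Leibler divergence of $\tilde p$ from the exact density is $\frac12\cE_{\{1,\dots,n\}}$.

\begin{lemma}\label{split}
We have $\|D_I\|_F\le2\cE_I^{1/2}+\cE_I$ and $\|D_I\|_F^2\le2\cE_I+\sum_{i,j\in I,\,i\ne j}(E_1\tilde Z_i\tilde Z_j)^2$.
\end{lemma}

\begin{proof}
Let $t_i=E_1Z_i\tilde Z_i=(V_i/\tilde V_i)^{1/2}$. Then $\sum_IE_1(\tilde Z_i-Z_i)^2=\sum_I2(1-t_i)\le\cE_I$. The first bound follows by writing $\tilde Z_i=Z_i+(\tilde Z_i-Z_i)$, since the $Z_i$ are orthonormal. The second follows from
\[
\|D_I\|_F^2=\sum_{i,j\in I}\big[(E_1\tilde Z_i\tilde Z_j)^2-2(E_1\tilde Z_iZ_j)^2\big]+|I|
\]
and $\sum_I(1-t_i^2)\le\cE_I$.
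\end{proof}

\section{The Exact Threshold on the Line}\label{sec:line}

\begin{theorem}\label{line}
Let $d=1$ and $x_i=i/n$, and fix any $\phi_1>0$. If $\nu=1/2$, then \eqref{clt} holds for every $k\ge1$. For every other $\nu>0$,
\[
\eqref{clt}\ \text{holds if and only if}\ k_n/k_n^*\to\infty .
\]
In cases A, B and C, moreover, $\Delta_n\asymp\Psi(n/k)$ whenever $k$ and $n/k$ exceed a constant.
\end{theorem}

We comment on the theorem before proving it. When $\gamma\ge1/4$ it gives the conclusion of \cite[Theorem~2]{ZTB} with no assumption and with far fewer neighbors. When $\gamma<1/4$ it contradicts that theorem, whose assumption holds trivially for $\phi_1=\phi_0$. For example, \eqref{clt} fails for $\nu=1$ and $k=n^{0.49}$. The gap lies in Proposition~1 of \cite{ZTB}, where the derivatives of the aliased spectral density are not bounded uniformly in the grid spacing. The simulations in \cite{ZTB} were unlikely to reveal this: their values of $\nu$ have $\gamma=0$ or $\gamma\ge1/4$, and $\sqrt n/\log^2n<1$ at $n=4096$.

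Theorem~\ref{line} also shows that $k\asymp\log n$ works precisely when $1/4\le\{\nu\}<3/4$, and that bounded $k$ works only for $\nu=1/2$. When $\phi_1=\phi_0$, the variance of $\hat\sigma_n^2$ is exactly $2\sigma_0^4(n+\Delta_n)/n^2$, so the theorem gives its order below the threshold as well.

The mechanism is as follows. Each residual nearly annihilates polynomials of low degree, but a small part of it responds to the derivative of $y$ whose order is closest to $\nu$. This part is correlated across the whole domain. The next two subsections bound it from above and from below, for any $d\le3$.

\subsection{Upper bounds}

A \emph{filter} is a finitely supported real signed measure $\mu$. We write $\mu(u)=\int u\,d\mu$ and $\hat\mu(\xi)=\mu(e^{\ii\xi\cdot x})$. For a spectral density $f$, the covariance of two filtered values is $\langle\mu,\mu'\rangle_f=\int\hat\mu\,\overline{\hat\mu'}f$. The \emph{residual filter} of $x$ given $S$ is the unit filter on $S\cup\{x\}$ that is orthogonal to all filters on $S$ and has positive mass at $x$. This mass is the reciprocal of the conditional standard deviation. Let $B_t$ be the open ball of radius $t$ about $0$, and $\jx=(1+|\xi|^2)^{1/2}$.

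Measure distances in a unit $r$. Up to an irrelevant factor, the spectral density under $P_1$ becomes
\[
f(\xi)=(\tau^2+|\xi|^2)^{-s},\qquad\tau=\phi_1r .
\]
We assume $\tau\le\tau_0$ for a small constant $\tau_0$. Put $L=\log(1/\tau)$. Put $\varepsilon=\tau^\gamma$ if $\gamma>0$, and $\varepsilon=1/L$ if $\gamma=0$. Let $\tl_i$ be the residual filter of $x_i$ given $S_i$ under $f$, so that $E_1\tilde Z_i\tilde Z_j=\langle\tl_i,\tl_j\rangle_f$.

Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Split
\[
f=h+g,\qquad h=(\tau^2+|\xi|^2+\zeta(\xi))^{-s}.
\]
Uniformly in $\tau$ we have $h\asymp\jx^{-2s}$ and $|\partial^\alpha h|\le C_\alpha\jx^{-2s-|\alpha|}$. The part $g$ is supported in $B_1$, with $0\le g\le f$, and $g\ge cf$ on $B_{1/2}$. Since $m>\nu$,
\begin{equation}\label{gmom}
\textstyle\int|\xi|^{2m}g\le C .
\end{equation}
We use two standard facts. Smooth functions with bounded derivatives are multipliers on the Sobolev spaces $H^t$. By Bessel's inequality, filters $\mu_j$ that are orthonormal for $h$ or for $f$ satisfy $\sum_j|\mu_j(u)|^2\le C\|u\|_{H^s}^2$.

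A \emph{block} is a set $I$ of indices such that, after a translation, $x_i\in B_1$ and $X_{i-1}\cap B_3\subset S_i$ for all $i\in I$. Let $\ell_i$ be the residual filter \emph{under $h$} of $x_i$ given $X_{i-1}$ and a finite set of auxiliary locations outside $B_3$. The auxiliary set is empty except in Theorem~\ref{maximin}. The $\ell_i$ are orthonormal for $h$, and the associated conditional variances satisfy $V_i^h\le V_i$. Let $\kappa\le C$ be a number such that
\begin{equation}\label{K}
\sum_{i\in I}|\ell_i(u)|^2\le\kappa\|u\|_{H^{2s}}^2\quad\text{for all $u$ supported in }B^*,
\end{equation}
where $B^*$ is a fixed ball containing the supports of the cutoffs used below. By Bessel's inequality we may always take $\kappa=C$. Let $\chi$ be smooth, equal to $1$ on $B_2$ and supported in $B_3$, and put $\chi_\Lambda=\chi(\cdot/\Lambda)$.

The first lemma is a dual form of Caccioppoli's inequality. It needs no assumption on the geometry of the locations.

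\begin{lemma}\label{cacc}
For every block, $\sum_{i\in I}\|(1-\chi)\ell_i\|_h^2\le C\kappa$.
\end{lemma}

\begin{proof}
Fix an even integer $J>s+d/2$, an index $i\in I$ and a coordinate $t$. Let $F=e^{-\ii\xi\cdot x_i}\hat\ell_i$, let $F^{(j)}=\partial_{\xi_t}^jF$, and put
\[
a_j^2=\int|F^{(j)}|^2\jx^{-2s-2(J-j)}\,d\xi,\qquad0\le j\le J.
\]
These are finite because each $F^{(j)}$ is bounded. The filter $(x-x_i)_t^{2J}\ell_i$ has no mass at $x_i$, so it is orthogonal to $\ell_i$. That is, $\int F^{(2J)}\bar Fh=0$. Integrating by parts $J$ times and using the bounds on the derivatives of $h$, we get $a_J\le C\sum_{j<J}a_j$.

One integration by parts gives $a_j^2\le Ca_{j-1}(a_j+a_{j+1})$ for $0<j<J$. By induction on $j$, it follows that $a_j\le\eta a_{j+1}+C_\eta a_0$ for every $\eta>0$. Hence $a_J\le Ca_0$, which reads
\[
\|(x-x_i)_t^J\ell_i\|_{H^{-s}}\le C\|\ell_i\|_{H^{-s-J}}.
\]
For $\Lambda\ge1$, the function $(1-\chi_\Lambda)/\sum_t(x-x_i)_t^J$ and its derivatives are $O(\Lambda^{-J})$. Therefore
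\begin{equation}\label{tail}
\|(1-\chi_\Lambda)\ell_i\|_{H^{-s}}\le C\Lambda^{-J}\|\ell_i\|_{H^{-s-J}}.
\end{equation}
For a large fixed $\Lambda$ this implies $\|\ell_i\|_{H^{-s-J}}\le2\|\chi_\Lambda\ell_i\|_{H^{-s-J}}$. Applying \eqref{K} to $u=\chi_\Lambda e^{\ii\xi\cdot x}$ gives
\[
\sum_I\|\chi_\Lambda\ell_i\|_{H^{-s-J}}^2\le C\kappa\int\jx^{4s}\jx^{-2s-2J}d\xi\le C\kappa .
\]
Now use \eqref{tail} with $\Lambda=1$.
\end{proof}

Write $\mathcal Tu$ for the Taylor polynomial of $u$ of degree $q$ at $0$.

\begin{lemma}\label{kl}
For every block, $\cE_I\le CL$.
\end{lemma}

\begin{proof}
Let $\bar V_i$ and $\bar V_i^h$ be the conditional variances at $x_i$ given $X_{i-1}\cap B_3$, under $f$ and under $h$. Then $\tilde V_i/V_i\le(\bar V_i/\bar V_i^h)(\bar V_i^h/V_i^h)$. The filter $\chi\ell_i$ has the same mass at $x_i$ as $\ell_i$, so
\[
\bar V_i^h/V_i^h\le\|\chi\ell_i\|_h^2=1+\|(1-\chi)\ell_i\|_h^2 .
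\]
By Lemma~\ref{cacc}, these factors contribute $O(1)$ to $\cE_I$.

Let $\Sigma_h$ and $\Sigma_g$ be the covariance matrices of all locations in $B_3$ under $h$ and $g$. Every such location has $\bar V_i\ge\bar V_i^h$, so $\sum_I\log(\bar V_i/\bar V_i^h)\le\log\det(\Id+\Sigma_h^{-1}\Sigma_g)$. Splitting $e^{\ii\xi\cdot x}$ into its Taylor polynomial and the remainder gives $\Sigma_g\le2\Sigma'+2\Sigma''$, where $\Sigma'$ has bounded rank. By Bessel's inequality and \eqref{gmom},
\[
\tr(\Sigma_h^{-1}\Sigma')\le C\!\int g\le C\tau^{-2\nu},\qquad\tr(\Sigma_h^{-1}\Sigma'')\le C\!\int|\xi|^{2m}g\le C .
\]
The log determinant is at most $\log\det(\Id+2\Sigma_h^{-1}\Sigma')+2\tr(\Sigma_h^{-1}\Sigma'')\le CL$.
\end{proof}

Call a block \emph{regular} if every $i\in I$ has $S_i\subset B_9$ and satisfies the following condition.
\begin{itemize}
\item[(N)] For each $|\beta|\le q$ there is a filter $\lambda_{i\beta}$ on $S_i$ with $\|\lambda_{i\beta}\|_h\le C$ and $\lambda_{i\beta}(P)=\partial^\beta P(0)$ for all polynomials $P$ of degree at most $q$.
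\end{itemize}
Either of the following implies (N).
\begin{itemize}
\item[(N1)] The smoothness $\nu$ is not an integer, and $S_i$ contains a product of $d$ sets of $m$ real numbers each. For $\nu<1$ this only requires $S_i\ne\emptyset$.
\item[(N2)] The set $S_i$ is $\eta$-dense in a ball of fixed radius, for a sufficiently small constant $\eta$.
\end{itemize}
Under (N1), use Newton interpolation with divided differences of total order at most $q$. This gives $|\hat\lambda_{i\beta}|\le C\jx^q$, which suffices because $q<\nu$. Under (N2), use Lagrange interpolation on a small perturbation of a fixed unisolvent set.

Let $M=\lceil2s\rceil+2$. Put $\omega_a=\varepsilon\tau^{\nu-a}$ for $a\le q$, and $\omega_a=1$ for $a>q$.

\begin{lemma}\label{reg}
For a regular block, $\cE_I+\sum_I\|\tl_i-\ell_i\|_h^2\le C\kappa$, and every smooth $u$ satisfies
\begin{equation}\label{mom}
\sum_{i\in I}|\tl_i(u)|^2\le C\kappa\sum_{|\alpha|\le M}\omega_{|\alpha|}^2\int_{B_{10}}|\partial^\alpha u|^2 .
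\end{equation}
\end{lemma}

\begin{proof}
Let $\|u\|_*$ be the norm of $C^{M-2}(B_{10})$. If filters $\mu_i$ on $B_9$ satisfy $\sum_I\|\mu_i-\ell_i\|_h^2\le C\kappa$, then \eqref{K}, applied to a cutoff of $u$, gives
\begin{equation}\label{locb}
\textstyle\sum_I|\mu_i(u)|^2\le C\kappa\|u\|_*^2 .
\end{equation}

\emph{Step 1: the variances.} Take
\[
\mu_i=\chi\ell_i-\sum_{|\beta|\le q}\ell_i(\chi x^\beta)\lambda_{i\beta}/\beta!\,.
\]
This filter is supported on $S_i\cup\{x_i\}$, has the same mass at $x_i$ as $\ell_i$, and annihilates polynomials of degree at most $q$. By Lemma~\ref{cacc} and \eqref{K}, $\sum_I\|\mu_i-\ell_i\|_h^2\le C\kappa$. Then \eqref{locb} gives $\sum_I|\hat\mu_i(\xi)|^2\le C\kappa|\xi|^{2m}$ on $B_1$, so $\sum_I\|\mu_i\|_g^2\le C\kappa$ by \eqref{gmom}. Since
\[
\tilde V_i/V_i^h\le\|\mu_i\|_f^2=1+\|\mu_i-\ell_i\|_h^2+\|\mu_i\|_g^2,
\]
we obtain $\cE_I\le\sum_I(\tilde V_i/V_i^h-1)\le C\kappa$. Also $\langle\tl_i,\ell_i\rangle_h=(V_i^h/\tilde V_i)^{1/2}$, whence
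\begin{equation}\label{close}
\sum_I\big(\|\tl_i-\ell_i\|_h^2+\|\tl_i\|_g^2\big)=2\sum_I\big(1-(V_i^h/\tilde V_i)^{1/2}\big)\le C\kappa .
\end{equation}
In particular \eqref{locb} holds for the $\tl_i$.

\emph{Step 2: the normal equations.} For $|\alpha|,|\beta|\le q$ define
\[
G_\beta(x)=\int e^{\ii\xi\cdot x}\,\overline{(\ii\xi)^\beta}\,g\,d\xi,\qquad\Gamma_{\alpha\beta}=\partial^\alpha G_\beta(0),\qquad b_\alpha=\big(\tl_i(x^\alpha)/\alpha!\big)_{i\in I}.
\]
Let $\partial_0^\beta$ be the functional $u\mapsto\partial^\beta u(0)$. The difference $\lambda_{i\beta}-\partial_0^\beta$ annihilates polynomials of degree at most $q$, so $\|\lambda_{i\beta}-\partial_0^\beta\|_g\le C$ by \eqref{gmom}. From $\langle\tl_i,\lambda_{i\beta}\rangle_f=0$ and $\langle\ell_i,\lambda_{i\beta}\rangle_h=0$ we get
\[
\tl_i(G_\beta)=-\langle\tl_i-\ell_i,\lambda_{i\beta}\rangle_h-\langle\tl_i,\lambda_{i\beta}-\partial_0^\beta\rangle_g .
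\]
Together with \eqref{locb} and \eqref{close}, this yields
\begin{equation}\label{normal}
\Big\|\sum_\alpha\Gamma_{\alpha\beta}b_\alpha\Big\|_{\ell^2}\le C\kappa^{1/2}\theta_\beta,\qquad\theta_\beta=1+\|G_\beta-\mathcal TG_\beta\|_* .
\end{equation}
The derivatives of $G_\beta$ of order at least $m$ are bounded by $\int|\xi|^{m+|\beta|}g$. Hence $\theta_\beta\le C(1+\tau^{m+|\beta|-2\nu})$ if $m+|\beta|\ne2\nu$, and $\theta_\beta\le CL$ if $m+|\beta|=2\nu$. In the latter case, if $2\nu$ is odd, then in fact $\theta_\beta\le C$. Indeed, the derivatives of order $m$ then vanish at $0$ by symmetry, and those of higher order are bounded.

\emph{Step 3: solving the equations.} Put $v_a=\tau^{a-\nu}$ for $a<\nu$, and $v_\nu=L^{1/2}$ if $\nu$ is an integer. Let $\bar\Gamma_{\alpha\beta}=\Gamma_{\alpha\beta}/(v_{|\alpha|}v_{|\beta|})$, and note that $g=f+O(1)$ on $B_1$. As $\tau\to0$, the block of $\bar\Gamma$ with degrees below $\nu$ converges to the Gram matrix of the monomials $(\ii\xi)^\alpha$ in $L^2(\jx^{-2s}d\xi)$. For integer $\nu$, the block of degree $\nu$ converges to the Gram matrix of the monomials on the unit sphere, and the entries coupling the two blocks are $O(L^{-1/2})$. So $\bar\Gamma$ and its diagonal blocks have bounded inverses for $\tau\le\tau_0$.

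Divide \eqref{normal} by $v_{|\beta|}$. For noninteger $\nu$ we have $\theta_\beta/v_{|\beta|}\le C(\tau^{\nu-|\beta|}+\tau^{m-\nu})\le C\tau^\gamma$, so $v_{|\alpha|}\|b_\alpha\|\le C\kappa^{1/2}\tau^\gamma$.

For integer $\nu$, the ratio $\theta_\beta/v_{|\beta|}$ is $O(L^{-1/2})$ if $|\beta|=\nu$, and $O(\tau L)$ otherwise. This first gives $v_{|\alpha|}\|b_\alpha\|\le C\kappa^{1/2}L^{-1/2}$ for all $\alpha$. The equations with $|\beta|<\nu$ then improve this to $C\kappa^{1/2}L^{-1}$ for $|\alpha|<\nu$.

In every case $\|b_\alpha\|\le C\kappa^{1/2}\omega_{|\alpha|}$. Finally, write $\tl_i(u)=\sum_\alpha b_{\alpha,i}\,\partial^\alpha u(0)+\tl_i(u-\mathcal Tu)$ and apply \eqref{locb} to the last term. The embedding $H^2(B_{10})\subset C(B_{10})$ and the monotonicity of $\omega_a$ give \eqref{mom}.
\end{proof}

\begin{proposition}\label{scale}
Let $I$ be a union of $N$ regular blocks with a common unit, auxiliary set and $\kappa$, centered at distinct points of $\Z^d$. Then
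\[
\cE_I\le CN\kappa,\qquad\|D_I\|_F^2\le CN\big(\kappa+\kappa^2\tau^d\Psi(\tau^{-d})\big).
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{reg}. For the second we use Lemma~\ref{split} and the identity
\[
\langle\tl_i,\tl_j\rangle_f-\delta_{ij}=\langle\ell_i,\tl_j-\ell_j\rangle_h+\langle\tl_i-\ell_i,\tl_j\rangle_h+\langle\tl_i,\tl_j\rangle_g .
\]
By Bessel's inequality, the squares of the first term sum to $O(N\kappa)$ over $i,j\in I$.

Within one block, Lemma~\ref{reg} gives $\sum_j|\tl_j(u)|^2\le C\|\chi_5u\|_{H^s}^2$. The translates of $\chi_5$ by $z\in\Z^d$ satisfy $\sum_z\|\chi_5(\cdot-z)u\|_{H^s}^2\le C\|u\|_{H^s}^2$. This is clear for integer orders and follows for $s$ by interpolation. So the whole family $(\tl_j)_{j\in I}$ satisfies a Bessel inequality for $h$, and the second term also contributes $O(N\kappa)$.

The third term is $\tl_i\otimes\tl_j$ applied to $G_0(x-x')$. Sum \eqref{mom} over the blocks, whose balls have bounded overlap and total volume $O(N)$, and apply the result in each variable. By Plancherel's theorem,
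\[
\sum_{i,j\in I}\langle\tl_i,\tl_j\rangle_g^2\le CN\kappa^2\int_{B_1}\Big(\sum_{a\le M}\omega_a^2|\xi|^{2a}\Big)^2f^2\,d\xi\le CN\kappa^2\Big(\varepsilon^4\tau^{-d}+\int_\tau^1t^{4(m-\nu)-d-1}dt\Big).
\]
In each of the cases A--D, the last parenthesis is $O(\tau^d\Psi(\tau^{-d}))$.
\end{proof}

We now return to nearest neighbors. Indices $i\le k+1$ have $\tilde Z_i=Z_i$ and can be ignored. For the others let $r_i=\max_{z\in S_i}|z-x_i|$, and assign to $i$ the dyadic unit $r$ with $4r\le r_i<8r$. Group the indices of unit $r$ by the nearest point of $r\Z^d$. This gives $O(r^{-d})$ blocks, each with $S_i\subset B_9$. Condition (N) will always refer to these blocks.

\begin{proposition}\label{upper}
Suppose that $r_i\ge c(k/n)^{1/d}$ for all $i>k+1$. Then $\cE_{\{1,\dots,n\}}\le C(n/k)\log(e+n/k)$. If all $i\in I$ satisfy {\rm(N)}, then $\cE_I\le Cn/k$ and $\|D_I\|_F^2\le C\Psi(n/k)$.
\end{proposition}

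\begin{proof}
The indices whose unit exceeds $\tau_0/\phi_1$ form $O(1)$ blocks in the unit $\tau_0/\phi_1$. They contribute $O(1)$ by Lemmas~\ref{split} and~\ref{kl}. At each remaining scale apply Lemma~\ref{kl}, or Proposition~\ref{scale} with $\kappa=C$. The resulting bounds on $\cE$ and $\|D\|_F$ sum geometrically over the scales.
\end{proof}

\subsection{Lower bounds}

For a finite set $S$, let $|u|_S=\sup\{|\mu(u)|:\mu\text{ a filter on }S,\ \|\mu\|_f=1\}$. Then $|u|_S^2=\sum_j\mu_j(u)^2$ for any $f$-orthonormal basis $(\mu_j)$ of the filters on $S$. Let $e_1$ be the first coordinate vector, and define a test polynomial by
\[
P=x^{me_1}\ \text{ if }\{\nu\}\ge\tfrac12,\qquad P=\mathcal TG_{qe_1}\ \text{ if }\{\nu\}<\tfrac12 .
\]

\begin{lemma}\label{two}
There is an integer $\Lambda\ge2$ such that the set $T=\{\Lambda e_1,2\Lambda e_1,\dots,(m+1)\Lambda e_1\}$ satisfies $|P|_T^2\ge|P|_S^2+1$ for all small $\tau$ and all finite $S\subset B_1$.
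\end{lemma}

\begin{proof}
Let $\{\nu\}\ge1/2$. Then $|P|_S\le C\|\chi P\|_{H^s}\le C$. The $m$th difference $\mu$ on $T$ has $|\mu(P)|=m!\,\Lambda^m$ and
\[
\|\mu\|_f^2\le\int|2\sin(\Lambda\xi_1/2)|^{2m}|\xi|^{-2s}d\xi=C\Lambda^{2\nu}.
\]
Hence $|P|_T\ge c\Lambda^{m-\nu}$, and a large $\Lambda$ will do.

Let $\{\nu\}<1/2$ and $\beta=qe_1$. Since $m+q>2\nu$, we have $\|P-G_\beta\|_*\le C$. So a filter $\mu$ on $S$ satisfies $|\mu(P)|\le\Gamma_{\beta\beta}^{1/2}\|\mu\|_g+C\|\mu\|_h$, and therefore $|P|_S^2\le\Gamma_{\beta\beta}+C$.

Now let $\mu$ be the average of the two consecutive $q$th differences on $T$, divided by $\Lambda^q$. Then $\mu(P)=\Gamma_{\beta\beta}$ and $|\hat\mu|^2\le\xi_1^{2q}\cos^2(\Lambda\xi_1/2)$, and $\|\mu\|_h\le C$ uniformly in $\Lambda$. From $|P|_T^2\ge2\mu(P)-\|\mu\|_f^2$ we get, for $\tau\le1/\Lambda$,
\[
|P|_T^2-|P|_S^2+C\ge\int\xi_1^{2q}\sin^2(\Lambda\xi_1/2)\,g\ge c\Lambda^{2\{\nu\}}\int_{1\le|\xi|\le\Lambda/2}\xi_1^{2q}\sin^2(\xi_1/2)|\xi|^{-2s}d\xi .
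\]
The right side tends to infinity with $\Lambda$, logarithmically if $\{\nu\}=0$.
\end{proof}

\begin{proposition}\label{lower}
Assume case A, B or C. Suppose that the filters $\tl_i$ include the translates of one filter $\ell$ by all points of $w\{1,\dots,R\}^d$, where $w\le C$ and $Rw\asymp1/\tau$. Suppose also that there are $f$-orthonormal filters $\mu_j$, supported in a fixed ball, such that
\[
\sum_j\mu_j(P)^2\ge c\qquad\text{and}\qquad w^{-d}|\hat\ell|^2\ge c\,\Phi,\quad\text{where }\Phi=\sum_j|\hat\mu_j|^2 .
\]
Then $\Delta_n\ge c\Psi(\tau^{-d})$ for small $\tau$.
\end{proposition}

\begin{proof}
For $l\in\{0,\dots,R-1\}^d$, let $\mathcal C_l$ be the cube of side $t_1=2\pi/(Rw)\asymp\tau$ centered at $t_1l$. Express the correlation matrix of the $R^d$ translated residuals in the discrete Fourier basis. Its $l$th diagonal entry is
\[
R^{-d}\int\Big|\sum_{x\in w\{1,\dots,R\}^d}e^{\ii(\xi-t_1l)\cdot x}\Big|^2|\hat\ell|^2f\,d\xi\ge cR^d\int_{\mathcal C_l}|\hat\ell|^2f\ge c\avg_{\mathcal C_l}(\Phi f).
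\]
Consequently
\begin{equation}\label{cells}
\Delta_n\ge\sum_l\big(c\avg_{\mathcal C_l}(\Phi f)-1\big)_+^2 .
\end{equation}
Expand $\hat\mu_j$ to degree $a$. By Bessel's inequality, the remainders have $\ell^2$ norm $O(|\xi|^{a+1})$. All norms on polynomials of degree at most $a$ are equivalent. Hence, for a cube $\mathcal C\subset B_{Ct}$ of side $t\le1$ and any $|\alpha|\le a$,
\begin{equation}\label{poly}
\avg_{\mathcal C}\Phi\ge c\,t^{2|\alpha|}\sum_j\mu_j(x^\alpha)^2-Ct^{2a+2}.
\end{equation}

Let $\{\nu\}\ge1/2$, so that $\gamma=m-\nu\le d/4$. Consider the disjoint cubes of side $t=2^bt_1$, $b=0,1,\dots$, formed by the $\mathcal C_l$ with $l\in[2^b,2^{b+1})^d$. Keep those with $t$ below a small constant. On each of them, \eqref{poly} with $a=m$ gives $\avg(\Phi f)\ge ct^{2\gamma-d}$, which is large. By \eqref{cells} and Jensen's inequality,
\[
\Delta_n\ge c\tau^{-d}\sum_tt^{4\gamma-d}\ge c\Psi(\tau^{-d}).
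\]

Let $\{\nu\}<1/2$. The coefficient of $x^\alpha$ in $P$ is $O(v_{|\alpha|}v_q)$. So some $|\alpha|\le q$ satisfies
\[
\tau^{2|\alpha|}\sum_j\mu_j(x^\alpha)^2\ge c\,\tau^{2|\alpha|}(v_{|\alpha|}v_q)^{-2}\ge c\,\tau^{2\nu}\varepsilon^2 .
\]
Since $\tau^m=o(\tau^\nu\varepsilon)$, inequality \eqref{poly} with $a=q$ gives $\avg_{\mathcal C_0}(\Phi f)\ge c\,\varepsilon^2\tau^{-d}$, which is large. The term $l=0$ in \eqref{cells} now gives $\Delta_n\ge c\,\varepsilon^4\tau^{-2d}\asymp\Psi(\tau^{-d})$.
\end{proof}

\subsection{Proof of Theorem~\ref{line}}

For $\nu=1/2$ the process is Markov and $\Delta_n=0$. Let $\nu\ne1/2$.

\emph{Sufficiency.} We have $r_i=k/n$ for $i>k+1$, and (N2) holds for large $k$. Proposition~\ref{upper} gives $\Delta_n\le C\Psi(n/k)$, and Theorem~\ref{crit} applies.

\emph{Bounded $k$ fails.} Suppose that $k$ is constant and $\Delta_n=o(n)$ along a subsequence. Take the unit $r=1/n$. The residuals with $i>k$ are stationary, with spectral density $|\hat\ell|^2F_\tau$ on $(0,2\pi)$. Here $\ell$ is their common filter and $F_\tau=\sum_{l\in\Z}f(\cdot+2\pi l)\ge c$. So the coefficients of $\ell$ are bounded, and we may assume that they converge.

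Because $\Delta_n=o(n)$, the autocorrelation at each fixed nonzero lag tends to zero. Hence $|\hat\ell|^2F_\tau$ converges weakly to $1/(2\pi)$. Also $F_\tau\to F_0=\sum_l|\cdot+2\pi l|^{-2s}$ locally uniformly on $(0,2\pi)$. It follows that $1/F_0$ is a nonnegative trigonometric polynomial.

Since $1/F_0\sim|\xi|^{2s}$ at $0$, the number $s$ must be an integer. Then $F_0$ is a multiple of the derivative of order $2s-2$ of $\sin^{-2}(\xi/2)$. For $\operatorname{Im}\xi>0$ we have $\sin^{-2}(\xi/2)=-4\sum_{j\ge1}je^{\ii j\xi}$. Letting $\operatorname{Im}\xi\to\infty$ shows that $1/F_0$ has degree one. Its zero at $0$ therefore has order at most two, which forces $s=1$ and $\nu=1/2$. This contradiction settles case D.

\emph{The lower bound in cases A--C.} Let $k$ and $n/k$ be large. Put $j_0=\lfloor k/((m+1)\Lambda)\rfloor$ and take the unit $r=j_0/n$, so that the grid spacing is $w=1/j_0$. Let $\mu_j$ be the residual filter of $jw$ given $\{0,w,\dots,(j-1)w\}$, and let $U_j$ be the corresponding conditional variance. These filters are orthonormal, and every $\tl_i$ with $i>k$ is a translate of $\mu_k$. Since $T\subset\{0,w,\dots,kw\}$, Lemma~\ref{two} gives
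\[
\sum_{j=j_0}^k\mu_j(P)^2\ge1 .
\]

It remains to compare $\mu_k$ with the earlier filters. Let $\pi_j$ be the partial autocorrelations. The Levinson--Szeg\H o recursion \cite{GS} gives, for all real $\xi$,
\[
U_j=U_{j-1}(1-\pi_j^2),\qquad|\hat\mu_j(\xi)|^2\ge\frac{1-|\pi_j|}{1+|\pi_j|}\,|\hat\mu_{j-1}(\xi)|^2 .
\]
Proposition~\ref{upper}, applied with $j_0$ neighbors, gives $(n-k)\log(U_{j_0}/U_k)\le Cn/j_0$. Thus $\sum_{j_0<j\le k}\pi_j^2\le C/j_0$. In this range, therefore, $|\pi_j|\le1/2$ and $\sum|\pi_j|\le C$. It follows that $|\hat\mu_k|\ge c|\hat\mu_j|$ for $j_0\le j\le k$, and so
\[
w^{-1}|\hat\mu_k|^2\ge c\sum_{j=j_0}^k|\hat\mu_j|^2 .
\]
Proposition~\ref{lower} with $R=n-k$ yields $\Delta_n\ge c\Psi(n/k)$.

If \eqref{clt} holds, then $\Delta_n=o(n)$, and so $k\to\infty$. If $k=O(k_n^*)$ along a subsequence, the lower bound gives $\Delta_n\ge cn$ there, a contradiction. \qed

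\section{Two and Three Dimensions}\label{sec:space}

Call the locations \emph{separated} if $|x_i-x_j|\ge cn^{-1/d}$ for $i\ne j$. Call them \emph{quasi-uniform} if they are also $Cn^{-1/d}$-dense in $\cD$. The \emph{sorted} ordering of a regular grid is the lexicographic one. In a \emph{maximin} ordering, each $x_i$ is a remaining location farthest from $X_{i-1}$.

\begin{theorem}\label{space}
Let $d\le3$ and let the locations be separated.
\begin{enumerate}
\item[(a)] For every $\nu$ and every ordering, the Kullback--Leibler divergence of $\tilde p$ from the exact density is at most $C(n/k)\log(e+n/k)$. Moreover, \eqref{clt} holds if $k/(\sqrt n\log n)\to\infty$.
\item[(b)] The condition $k/k_n^*\to\infty$ implies \eqref{clt} for every ordering if $\nu<1$. For every $\nu$, it implies \eqref{clt} for the sorted ordering of a regular grid and for a maximin ordering of quasi-uniform locations.
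\item[(c)] Let $d\ge2$. There is a constant $k_0$, equal to $1$ if $\nu<1$, with the following property. If $k_n\ge k_0$ and $k_n/k_n^*\not\to\infty$, then \eqref{clt} fails for some sequence of orderings of the regular grid.
\end{enumerate}
\end{theorem}

Thus, for $\nu<1$ and $d\ge2$, the estimator on a regular grid is efficient for all orderings if and only if $k/k_n^*\to\infty$. For integer $\nu$, the bound in (a) is optimal up to logarithms. Maximin ordering needs fewer neighbors.

\begin{theorem}\label{maximin}
Let quasi-uniform locations be in maximin order, and let $k$ exceed a constant. Suppose that $d\le2$, or that $d=3$ and $\{\nu\}=1/2$. Then
\[
\Delta_n\le C\big(n/k+k^{-4s/d}\,\Psi(n/k)\big).
\]
If $s$ is an integer, then also $\Delta_n\le C\big(n/k+n^2e^{-ck^{1/d}}\big)$.
\end{theorem}

For integer $s$ and every $d\le3$, it follows that $k\ge C\log^dn$ suffices for \eqref{clt}. For the microergodic parameter, this removes the boundary conditioning from \cite{KSGK}, as conjectured there. When $d\ge2$, Corollary~\ref{joint} shows that the same $k$ suffices with $\phi$ estimated. In the plane, Theorem~\ref{maximin} gives the following sufficient conditions, where $\gg$ means that the ratio tends to infinity:
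\[
k\ge C\log^2n\ \ (\gamma=0),\qquad k\gg n^{\frac{1-2\gamma}{2\nu+4-2\gamma}}\ \ (0<\gamma<\tfrac12),\qquad k\gg(\log n)^{\frac1{2\nu+3}}\ \ (\gamma=\tfrac12).
\]
For the exponential covariance the last condition is $k\gg(\log n)^{1/4}$.

\begin{proof}[Proof of Theorem~\ref{space}]
Separation gives $r_i\ge c(k/n)^{1/d}$. So (a) follows from Proposition~\ref{upper}, Lemma~\ref{split} and Theorem~\ref{crit}.

For (b), note that $k\to\infty$. It suffices to verify (N) outside a set $I'$ with $\cE_{I'}=o(\sqrt n)$. If $\nu<1$, then (N1) holds for all indices.

For a maximin ordering, let $l_i$ be the distance from $x_i$ to $X_{i-1}$. The set $X_i$ is $l_i$-separated, and $X_{i-1}$ is $Cl_i$-dense in $\cD$. Comparing volumes gives
\begin{equation}\label{ri}
r_i\asymp k^{1/d}l_i ,
\end{equation}
and so (N2) holds for large $k$.

For the sorted ordering we may assume $d\ge2$. The grid is filled layer by layer. First let $\nu$ be noninteger. Then (N1) holds outside the set $I'$ formed by the first $m$ layers. On $I'$ we have $r_i\ge ck^{1/(d-1)}n^{-1/d}$. Lemma~\ref{kl}, in a unit of this order capped at $\tau_0/\phi_1$, gives
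\[
\cE_{I'}\le C\big(1+n^{1-1/d}k^{-1}\log n\big).
\]
This is $o(\sqrt n)$, because $k_n^*\ge c\log n$ for $d=2$ and $k_n^*\ge n^{1/4}$ for $d=3$.

Next let $\nu$ be an integer. Points at height at least $(k/n)^{1/d}$ above the first layer have $r_i\asymp(k/n)^{1/d}$ and satisfy (N2). For the set $I'$ of the other points, Lemma~\ref{kl} gives $\cE_{I'}\le C(n/k)^{1-1/d}\log n=o(\sqrt n)$.

For (c), pass to a subsequence with $k=O(k_n^*)$. Let $S$ consist of $k$ points of the infinite grid nearest to the origin. Take as unit the least multiple of the grid spacing for which $S\subset B_1$. Then $\tau^{-d}\asymp n/k\to\infty$, and $T$ lies on the grid. The set $S$ satisfies (N1) if $\nu<1$, and (N2) for large $k$ in general.

For $z\in T$, let $\ell_z$ be the residual filter of $z$ given $S$, and let $V_z$ be the conditional variance. The filter $\delta_z-\sum_\beta z^\beta\lambda_\beta/\beta!$ annihilates polynomials of degree at most $q$, so $V_z\le C$ by \eqref{gmom}. By Lemma~\ref{two}, some unit filter $\mu$ on $S\cup T$, orthogonal to the filters on $S$, has $|\mu(P)|\ge1$. It can be written as
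\[
\mu=\sum_{z\in T}\mu(\{z\})V_z^{1/2}\ell_z .
\]
Testing against a bump function shows that $|\mu(\{z\})|\le C$. Hence $|\ell_z(P)|\ge c$ for some $z\in T$.

Place translates of $S\cup\{z\}$ throughout $\cD$ along a lattice of spacing $w=4(m+2)\Lambda$. Order the translates of $S$ first, the translates of $z$ next, and the remaining points last. Each translate of $z$ is then conditioned on exactly its own translate of $S$. Proposition~\ref{lower}, with the single filter $\ell_z$, gives $\Delta_n\ge c\Psi(n/k)\ge cn$.
\end{proof}

The last proof uses the following sampling inequality \cite{ALT}. Let $\Omega$ be a fixed ball or cube and let $s>d/2$. If $v\in H^s(\Omega)$ vanishes on an $\eta$-dense subset of $\Omega$ and $\eta$ is small enough, then
\begin{equation}\label{samp}
\|v\|_{L^2(\Omega)}\le C\eta^s|v|_{H^s(\Omega)},
\end{equation}
where $|\cdot|_{H^s}$ is the top-order seminorm. The exponential estimate below is the cutoff argument of M\aa lqvist and Peterseim \cite{MP}, which also underlies \cite{SSO}.

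\begin{proof}[Proof of Theorem~\ref{maximin}]
By \eqref{ri}, all blocks are regular. As in Proposition~\ref{upper}, the scales with $\tau>\tau_0$ contribute $O(1)$. Call a block \emph{interior} if its ball $B_{10}$ lies in $\cD$.

\emph{Boundary blocks.} At scale $r$ there are $O(r^{1-d})$ other blocks. Let $I$ be their union. For $d\le2$, Proposition~\ref{scale} gives $\cE_I\le Cr^{1-d}$, so $\|D_I\|_F\le Cr^{-d/2}$ by Lemma~\ref{split}. For $d=3$ and $\gamma=1/2$, Proposition~\ref{scale} gives $\|D_I\|_F^2\le Cr^{-2}r^{-1}$, which is the same bound. Summed over the scales, these blocks contribute $O((n/k)^{1/2})$ to $\Delta_n^{1/2}$.

\emph{Interior blocks, any $s$.} Fix a scale, and let $i_0$ be the first index in its interior blocks. By \eqref{ri}, in the unit $r$ the set $X_{i_0-1}$ is $\eta$-dense in $\cD$ with $\eta=Ck^{-1/d}$. Adjoin countably many points outside $\cD$ to obtain a set $X$ that is $\eta$-dense in $\R^d$.

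In the reproducing kernel Hilbert space of $h$, let $\Pi$ be the projection onto the functions vanishing on $X$. Applying \eqref{samp} on unit cubes, such a function $v$ satisfies
\[
|\langle u,v\rangle|\le C\|u\|_{H^{2s}}\|v\|_{L^2}\le C\eta^s\|u\|_{H^{2s}}\|v\|_{H^s}.
\]
Thus $\|\Pi u\|\le C\eta^s\|u\|_{H^{2s}}$. The unit ball of the $H^{2s}$ functions supported in $B^*$ is compact in $H^s$, and there are finitely many blocks. So for these functions the bound persists, with twice the constant, when we keep only a large finite set of the adjoined points.

Take that finite set as the auxiliary locations. The representers of the $\ell_i$, $i\ge i_0$, are orthonormal, and they vanish on $X_{i_0-1}$ and on the auxiliary set. Hence \eqref{K} holds with $\kappa=Ck^{-2s/d}$. Proposition~\ref{scale}, summed over the scales, gives the first assertion.

\emph{Interior blocks, integer $s$.} Fix $i$. Take $x_i$ as origin and $l_i$ as unit, and put $\rho=r_i/l_i\asymp k^{1/d}$. The reproducing kernel norm of the Mat\'ern model is now local:
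\[
\|u\|^2=\sum_{|\alpha|\le s}c_\alpha\int|\partial^\alpha u|^2,\qquad 0<c_\alpha\le C,\quad c_\alpha\ge c\ \text{ for }|\alpha|=s .
\]
The number $1/\tilde V_i$ is the minimum of $\|u\|^2$ subject to $u(0)=1$ and $u|_{S_i}=0$. The same holds for $1/V_i$ with $X_{i-1}$ in place of $S_i$. Let $u$ attain the first minimum, and let $Q(t)$ be the part of $\|u\|^2$ coming from $|x|>t$.

Let $\psi_t$ be a smooth cutoff, equal to $0$ on $B_t$ and to $1$ outside $B_{t+1}$. Then $\psi_tu$ vanishes on $S_i\cup\{0\}$, so $\langle u,\psi_tu\rangle=0$. The zeros of $u$ are $C$-dense in $B_\rho$. Apply \eqref{samp} on balls of a large fixed radius $A$ that cover the shell $B_{t+1}\setminus B_t$. For $A\le t\le\rho-A-1$ this gives
\[
Q(t+1+A)\le Q(t+1)\le C\|u\|_{H^s(B_{t+1}\setminus B_t)}^2\le C\big(Q(t-A)-Q(t+1+A)\big).
\]
Iterating, $Q(t)\le Ce^{-ct}\|u\|^2$ for $t\le\rho$. For $t=\rho-A-1$ we therefore have $\|\psi_tu\|\le Ce^{-c\rho}\|u\|$.

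The function $(1-\psi_t)u$ equals $1$ at the origin and vanishes on all of $X_{i-1}$. Hence $\tilde V_i/V_i\le1+Ce^{-c\rho}$. The interior indices thus have $\cE_I\le Cne^{-ck^{1/d}}$, and Lemma~\ref{split} completes the proof.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:end}

Vecchia's estimator is efficient exactly when its residuals are nearly uncorrelated in the sense of Theorem~\ref{crit}. With nearest neighbors, the obstruction is a weak correlation that extends over the whole domain, and its strength is set by the distance from $\nu$ to the integers. On the line this determines the required number of neighbors completely.

In higher dimensions our results fall short of this in two ways. First, the lower bound in Theorem~\ref{space}(c) uses a specially built ordering. We have not proved matching lower bounds for the sorted or maximin orderings when $d\ge2$. In particular, we do not know whether polylogarithmic $k$ suffices for maximin ordering in the plane when $2\nu$ is not an integer. Second, for arbitrary orderings with $\nu\ge1$, a gap remains between parts (a) and (c) of Theorem~\ref{space}. It is only logarithmic when $\nu$ is an integer.

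We have also not determined whether the logarithm in Corollary~\ref{joint} is needed, and we have not treated unknown $\nu$ or a nugget. Finally, the mechanism found here suggests a reason for the advice in \cite{SCW} to condition on some distant observations. It would be useful to know how far such points can lower the thresholds.

\end{document}
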